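\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\sr}{\operatorname{sr}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{Sharp thresholds for long rainbow arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $\sr(m,k)$ be the least $N$ such that every coloring of $[N]$ using no
color more than $m$ times has a rainbow $k$-term arithmetic progression.
Known bounds place $\sr(m,k)/m$ between constant multiples of $k^2$ and
$k^2\log k$, and Geneson showed that the larger order is correct for $m=12$.
We prove the asymptotic formula
\[
 \sr(m,k)=\Bigl(\frac{6e^\gamma}{\pi^2}+o(1)\Bigr)mk^2\log\log k
 \qquad\bigl(m\geq k^{(\log\log k)^2}\bigr),
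\]
together with its analogue for equinumerous colorings. We also determine when
rainbow progressions become typical. For every class size at least two, their
minimum proportion in an equinumerous $t$-coloring rises from $0$ to $1$ along
a Gaussian curve centered at $t=k^2\exp(\frac12(\log\log k)^2)$.
\end{abstract}

\section{Introduction}

We use $[N]$ for $\{1,\ldots,N\}$, $\gamma$ for Euler's constant, and $\log$
for the natural logarithm. Asymptotic notation refers to $k\to\infty$, we always
assume that $k$ is large, and we put
\[
                              L=\log\log k.
\]
A \emph{$k$-progression} is a $k$-term arithmetic progression with positive
difference. It is \emph{rainbow} if no two of its terms share a color. The
\emph{sub-Ramsey number} $\sr(m,k)$ is the least $N$ such that every coloring
of $[N]$ using no color more than $m$ times has a rainbow $k$-progression. A
$t$-coloring of $[tn]$ is \emph{equinumerous} if each color class has size $n$.
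Let $T_k(n)$ be the least $t$ for which every such coloring has a rainbow
$k$-progression, and let $T_k$ be the least $t$ that has this property for
all $n$.

Alon, Caro and Tuza~\cite{ACT} proved that $\sr(m,k)=O(mk^2\log(mk))$, and Fox,
Jungi\'c and Radoi\v{c}i\'c~\cite{FJR} proved that $\sr(m,k)=\Omega(mk^2)$ for
$m\geq2$. The conjecture $T_k=\Theta(k^2)$ was made by Jungi\'c, Licht,
Mahdian, Ne\v{s}et\v{r}il and Radoi\v{c}i\'c~\cite{JLMNR}. After upper bounds
of Geneson~\cite{G18}, and independently of those of Balogh, Linz and
Mattos~\cite{BLM}, Conlon, Fox and Sudakov~\cite{CFS} obtained
$\sr(m,k)=O(mk^2\log k)$. Recently Geneson~\cite{G26} disproved the conjecture
by showing that $T_k=\Theta(k^2\log k)$. The colorings that attain this order
have classes of size $12$. They leave open the density problem, in which the
classes are large and one asks how sparse they must be to force a rainbow
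progression.

We solve that problem asymptotically.

\begin{theorem}\label{thm:main}
Put $\kappa=6e^\gamma/\pi^2=1.0827\ldots$. Uniformly for integers
$m\geq k^{L^2}$,
\[
 \sr(m,k)=(\kappa+o(1))\,mk^2\log\log k,\qquad
 T_k(m)=(\kappa+o(1))\,k^2\log\log k.
\]
\end{theorem}

The lower bounds hold already for $m\geq k^3$. By~\cite{G26}, the upper bounds
need some restriction on $m$. We do not determine the order of $\sr(m,k)$ for
the intermediate class sizes.

Our second result concerns the number of rainbow progressions. Let
$\rho_k(t,n)$ be the minimum, over equinumerous $t$-colorings of $[tn]$, of the
proportion of $k$-progressions that are rainbow. The counting argument
of~\cite{BLM} bounds $\rho_k(t,n)$ away from zero for a value of $t$ of the form
$k^2\exp((1+o(1))L^2)$. We find the exact limiting curve, for all class sizes.

\begin{theorem}\label{thm:gauss}
Fix a real number $\xi$, and suppose that $t=t(k)$ satisfies
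\[
 \log\frac t{k^2}=\frac{L^2}{2}+(\xi+o(1))\frac{L^{3/2}}{\sqrt3}.
\]
Then, uniformly for $n\geq2$,
\[
 \rho_k(t,n)\longrightarrow
 \Phi(\xi)=\frac1{\sqrt{2\pi}}\int_{-\infty}^{\xi}e^{-u^2/2}\,du.
\]
\end{theorem}

For the upper bound in Theorem~\ref{thm:main}, we follow~\cite{CFS} in using
only differences $d$ with no prime factor below $k$. We show that, in a large
color class, at most a proportion $(1+o(1))L/\log k$ of the pairs can lie in a
progression with such a difference of order $N/k$. A related $\log\log$ bound,
for prime sums from sets of polylogarithmic density, is due to
Mallesham~\cite{M}. Our proof removes heavy residue classes, in the manner of
the partitions in~\cite{GPW}, and then bounds Fourier coefficients at
rationals by high moments. This dichotomy follows the arithmetic level-$d$
inequality of Green and Sawhney~\cite{GS}, although we do not use that
inequality.

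For the lower bound, we use the principle of~\cite{G26} that pairs at one
distance can block many differences dividing that distance. This leaves
essentially only the differences free of primes up to $\log k/L$, whose density
is asymptotic to $e^{-\gamma}/L$. The main task is to build large color classes
in which almost every pair is useful and almost no two pairs duplicate each
other. The proof of Theorem~\ref{thm:gauss} identifies an additive function of
$d$ that measures the cost of blocking $d$. It adapts the grouping of primes
in~\cite{G26} and the restriction to typical differences in~\cite{BLM}.

\section{A sieve bound for differences}\label{sec:sieve}

The letter $p$ denotes a prime, and $\omega(u)$ is the number of distinct prime
factors of $u$. In this section put
\[
 z=L\log k,\qquad \delta=1/L,\qquad R=k^{12L},
\]
so that $e\leq z^\delta\leq e^2$. Let $\mathcal M$ be the set of positive
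integers whose prime factors all lie in $(z,k)$. Call a finite set
$A\subset\Z$ \emph{spread} if
\begin{enumerate}
\item[(S1)] $A$ lies in an interval $I$ of at least $k^{L^2/2}$ integers, and
$|A|\geq k^{-11}|I|$;
\item[(S2)] for every $u\in\mathcal M$ with $u\leq R$, each residue class modulo
$u$ contains at most $4u^{2\delta-1}|A|$ elements of $A$.
\end{enumerate}
For squarefree $u$, write
\[
 c_u(n)=\prod_{p\mid u}(p\mathbf 1_{p\mid n}-1)
       =\sum_{a\in\Z_u^*}e^{2\pi ian/u},\qquad
 E_u(A,B)=\E_{x\in A,\,y\in B}\,c_u(x-y).
\]

\begin{lemma}\label{lem:energy}
If $A$ and $B$ are spread, then
\[
 \sum_u\frac{4^{\omega(u)}}{u}\,|E_u(A,B)|=O(L^{-1/2}),
\]
where the sum is over squarefree $u\in\mathcal M$ with $1<u\leq R$.
\end{lemma}

\begin{proof}
The second formula for $c_u$ shows that $E_u(A,A)\geq0$ and
$2|E_u(A,B)|\leq E_u(A,A)+E_u(B,B)$. We may therefore assume that $B=A$. Put
\[
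 g_u(x)=\frac{4^{\omega(u)}}u\,\E_{y\in A}\,c_u(x-y).
\]
Since $|c_u(n)|\leq\sum_{v\mid u}v\mathbf 1_{v\mid n}$, condition (S2) gives
$|g_u|\leq32^{\omega(u)}u^{2\delta-1}\leq1$.

Fix $Y=z^{2^j}\leq R$ with $j\geq0$, and let $g$ be the sum of those $g_u$ with
$Y<u\leq Y^2$. Let $r$ be the least even integer with
$r\geq22L\log k/\log Y$. Then
\[
 k^{11/r}\leq Y^{\delta/2},\qquad r\leq23\log k,\qquad Y^r\leq k^{46L}.
\]
Expand $g^r$ into at most $Y^{2r}$ products $g_{u_1}\cdots g_{u_r}$. Each has
period at most $Y^{2r}$. Replacing its mean over $I$ by its mean over a period
causes a total error of at most $2Y^{4r}/|I|\leq k^{-L^2/3}$. The mean over a
period vanishes if some prime divides exactly one $u_i$. Moreover, for $u>Y$,
\[
 |g_u|\leq\frac1{\sqrt L\,Y^\delta}\prod_{p\mid u}\beta_p,
 \qquad \beta_p=32\sqrt L\,p^{3\delta-1}.
\]
Hence the sum of the means over periods is at most
\[
 (\sqrt L\,Y^\delta)^{-r}\prod_{z<p<k}\bigl((1+\beta_p)^r-r\beta_p\bigr).
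\]
For $p>z$ we have $r\beta_p=O(L^{-1/2})$, so the factor at $p$ is at most
$1+(r\beta_p)^2$. Also
$\sum_{p>z}(r\beta_p)^2=O(r^2Lz^{6\delta-1})=O(r)$. Since
$(\sqrt L\,Y^\delta)^r\leq k^{L^2/3}$, we obtain
$(\E_Ig^r)^{1/r}=O(L^{-1/2}Y^{-\delta})$. H\"older's inequality and (S1) now give
\[
 \E_Ag\leq(k^{11}\E_Ig^r)^{1/r}=O(L^{-1/2}Y^{-\delta/2}).
\]
Summing over $j$, with $Y^\delta\geq\exp(2^j)$, proves the lemma.
\end{proof}

For a set $\mathcal P$ of primes, the \emph{$\mathcal P$-part} of a nonzero
integer is its largest divisor composed of primes in $\mathcal P$.

\begin{lemma}\label{lem:window}
Fix $W\geq2$. Let $A$ and $B$ be spread, let $\mathcal P$ consist of all but at
most $6\log k$ of the primes in $(z,k)$, and let $\mathcal J\subset[1,k)$ be an
interval whose endpoints have ratio at most $W$. Then the proportion of pairs
$(x,y)\in A\times B$ for which $x\ne y$ and the $\mathcal P$-part of $x-y$ lies
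in $\mathcal J$ is at most $(1+o(1))L/\log k$.
\end{lemma}

\begin{proof}
The omitted primes have reciprocal sum at most $6/L$, so Mertens' theorem gives
\[
 V=\prod_{p\in\mathcal P}(1-1/p)=(1+o(1))\frac L{\log k}.
\]
By (S2), the proportion of pairs with $p^2\mid x-y$ for some $p\in\mathcal P$ is
at most $\sum_{p>z}4p^{4\delta-2}=O(1/z)=o(V)$. It remains to consider
squarefree $\mathcal P$-parts.

Below, $u,v,w$ and their divisors are squarefree products of primes in
$\mathcal P$. Put $b=2\lceil5L\rceil$. By Bonferroni's inequality, the indicator
that the $\mathcal P$-part of $n$ is squarefree and lies in $\mathcal J$ is at
most
\[
 K(n)=\sum_{u\in\mathcal J}\ \sum_{\substack{(v,u)=1\\\omega(v)\leq b}}
 \mu(v)\mathbf 1_{uv\mid n}.
\]
Here $uv\leq R$. The identity
$\mathbf 1_{uv\mid n}=(uv)^{-1}\sum_{w\mid uv}c_w(n)$ gives
$K=\sum_{w\leq R}\lambda_wc_w$, where
\[
 \lambda_w=\frac1w\sum_{w_1w_2=w}\mu(w_2)
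 \sum_{\substack{(u,w)=1\\w_1u\in\mathcal J}}\frac1u
 \sum_{\substack{(v,wu)=1\\\omega(v)\leq b-\omega(w_2)}}\frac{\mu(v)}v.
\]
Without the restriction on $\omega(v)$, the innermost sum is
$Vwu/\varphi(wu)$. The restriction changes it by at most
\[
 2^{\omega(w)-b}\prod_{p\in\mathcal P}(1+2/p)\leq2^{\omega(w)}e^{-4L}.
\]
Since $u<k$ has at most $\log k$ prime factors, all exceeding $z$, we have
$u/\varphi(u)=1+o(1)$. Thus the innermost sum has absolute value at most
$(1+o(1))2^{\omega(w)}V$.

Next, $\sum_u1/u\leq1+o(1)$. Indeed, the terms with $u>1$ lie in an interval
$[U,WU]$ with $U\geq z$. Sieving by the primes up to $\log z$ shows that there
are $o(U)$ of them. Therefore $|\lambda_w|\leq(1+o(1))V4^{\omega(w)}/w$ for every
$w$, including $w=1$. By Lemma~\ref{lem:energy},
\[
 \E_{x\in A,\,y\in B}\,K(x-y)=\sum_w\lambda_wE_w(A,B)\leq(1+o(1))V.\qedhere
\]
\end{proof}

Call an integer \emph{rough} if it has no prime factor less than $k$.

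\begin{lemma}\label{lem:differences}
Fix $W\geq2$, let $N\geq k^{L^2}$, and put $P=N/k$. Call $(x,y)\in[N]^2$
\emph{special} if $|x-y|=hd$ with $1\leq h<k$ and with $d\in[P/W,P]$ rough. Then,
for every $C\subset[N]$, the number of special pairs in $C^2$ is at most
\[
 (1+o(1))\frac L{\log k}|C|^2+2k^{-5}N|C|.
\]
\end{lemma}

\begin{proof}
Put $\Lambda=P/(20W)$, and partition $[N]$ into intervals of between $\Lambda$
and $2\Lambda$ integers. For $q\leq\Lambda$, a \emph{box of modulus $q$} is a
product $X\times Y$ in which each factor is the intersection of one of these
intervals with a residue class modulo $q$. Each factor has size between
$\Lambda/(2q)$ and $3\Lambda/q$.

For a special pair $(x,y)$, let $g<k$ be the largest divisor of $x-y$ composed
of primes at most $z$, and put $q_0=g\prod_{p\leq z}p\leq k^{3L}$. Call the box
of modulus $q_0$ containing $(x,y)$ \emph{initial}. All pairs in it have the same
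value of $g$. Hence distinct initial boxes are disjoint.

Let $e(A,B)$ count the special pairs in $A\times B$, and let
$\theta=(1+o(1))L/\log k$ be the bound in Lemma~\ref{lem:window} with $2W$ in
place of $W$. Suppose that a box $X\times Y$ of modulus $q=q_0q_1\leq\Lambda$,
with $q_1\in\mathcal M$, lies in an initial box of modulus $q_0$. We claim that
\begin{equation}\label{eq:induction}
 e(A,B)\leq\theta|A||B|+k^{-5}q_1^\delta\,\frac\Lambda q\sqrt{|A||B|}
 \qquad(A\subset X,\ B\subset Y).
\end{equation}
We use downward induction on $q$ and, for fixed $q$, induction on $|A|+|B|$.

The claim is trivial unless $\sqrt{|A||B|}>k^{-5}q_1^\delta\Lambda/q$. This
inequality implies
\[
 q_1\leq k^{6L},\qquad qR\leq\Lambda,\qquad
 |A|\geq k^{-11}|X|,\qquad |B|\geq k^{-11}|Y|.
\]
Write $A=a+qA'$ and $B=b+qB'$ with $a\in X$ and $b\in Y$. Then $A'$ and $B'$
satisfy (S1).

Suppose that one of them, say $A'$, violates (S2) at $u$. Then $u>1$, and some
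residue class modulo $qu$ contains a subset $A_1\subset A$ with
$|A_1|>4u^{2\delta-1}|A|$. Apply induction to $(A\setminus A_1,B)$, and to $A_1$
paired with each of the at most $u$ parts of $B$ modulo $qu$. By
Cauchy--Schwarz, the resulting error terms sum to at most
\[
 k^{-5}q_1^\delta\,\frac\Lambda q\sqrt{|B|}
 \Bigl(\sqrt{|A|-|A_1|}+u^{\delta-1/2}\sqrt{|A_1|}\Bigr).
\]
This proves \eqref{eq:induction}, because
\[
 u^{\delta-1/2}\sqrt{|A_1|}\leq\frac{|A_1|}{2\sqrt{|A|}}
 \leq\sqrt{|A|}-\sqrt{|A|-|A_1|}.
\]

Suppose instead that $A'$ and $B'$ are spread. Put $h_0=\gcd(a-b,q)$ and
$q^*=q/h_0$. Every prime at most $z$ divides $q^*$. Let $\mathcal P$ be the set
of primes in $(z,k)$ that do not divide $q^*$. It omits at most
$\omega(q_1)\leq6\log k$ primes of that interval. For $x=a+qx'$ and $y=b+qy'$,
\[
 \frac{x-y}{h_0}=\frac{a-b}{h_0}+q^*(x'-y')
\]
is coprime to $q^*$. For a suitable integer $c$ depending only on $a$, $b$ and
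$q$, it is congruent to $q^*(x'+c-y')$ modulo $\prod_{p\in\mathcal P}p^k$. Thus,
if $(x,y)$ is special and $|x-y|=hd$, then $h/h_0$ is the $\mathcal P$-part of
$x'+c-y'$. On the special pairs of the box, $|x-y|$ is at least $P/W$ and varies
by at most $4\Lambda$. Hence $h/h_0$ lies in a fixed subinterval of $[1,k)$
whose endpoints have ratio at most $2W$. Lemma~\ref{lem:window}, applied to
$A'+c$ and $B'$, gives $e(A,B)\leq\theta|A||B|$. This proves the claim.

Finally, sum \eqref{eq:induction} over the initial boxes, with $q_1=1$,
$A=C\cap X$ and $B=C\cap Y$. Disjointness gives $\sum|A||B|\leq|C|^2$ and
$\sum(\Lambda/q_0)^2\leq4N^2$, so Cauchy--Schwarz completes the proof.
\end{proof}

\section{Proof of the upper bound}

\begin{theorem}\label{thm:upper}
Let $m\geq k^{L^2}$. If a coloring of $[N]$ uses no color more than $m$ times and
has no rainbow $k$-progression, then $N\leq(\kappa+o(1))mk^2L$.
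\end{theorem}

\begin{proof}
We may assume that $N\geq m$. Fix $W\geq2$ and put $P=N/k$. For each rough
$d\in[P/W,P]$, every residue class modulo $d$ contains $\lfloor P/d\rfloor$
disjoint $k$-progressions of difference $d$ in $[N]$. Each of them contains a
monochromatic special pair. These pairs are all distinct, since a special pair
determines $d$. The number of ordered monochromatic special pairs is therefore
at least $2\sum_dd\lfloor P/d\rfloor$.

Brun's pure sieve, truncated at $2\lceil5L\rceil$ prime factors, and Mertens'
theorem show that there are $(e^{-\gamma}+o(1))x/\log k$ rough positive integers
up to $x$, uniformly for $x\geq k^{13L}$. Hence
\[
 \sum_dd\lfloor P/d\rfloor
 =(e^{-\gamma}+o(1))\frac{P^2}{\log k}\int_{1/W}^1\tau\lfloor1/\tau\rfloor\,d\tau.
\]
The integral over $(0,1]$ equals $\sum_{j\geq1}1/(2j^2)=\pi^2/12$, and the part
over $(0,1/W]$ is at most $1/W$. Summing Lemma~\ref{lem:differences} over the
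color classes gives
\[
 \Bigl(\frac{\pi^2}6-\frac2W\Bigr)(e^{-\gamma}+o(1))\frac{N^2}{k^2\log k}
 \leq(1+o(1))\frac L{\log k}\,mN+2k^{-5}N^2.
\]
The theorem follows because $W$ can be arbitrarily large.
\end{proof}

\section{The coloring construction}\label{sec:construction}

Fix an integer $s\geq10$. In this section and the next, implied constants may
depend on $s$, except that those in $O(1/s)$ are absolute. Put
\[
 \sigma_j=s^{2j}+j\quad(1\leq j\leq s),\qquad
 S=\prod_{i<j}(\sigma_j-\sigma_i).
\]
Thus $\sigma_j\equiv j\pmod s$, and $\sigma_j\geq s\sigma_i$ for $i<j$. Put
\[
 y=\frac{\log k}L,\qquad Q=\prod_{p\leq y}p,\qquad
 M=\operatorname{lcm}(1,\ldots,\lfloor y\rfloor).
\]
Choose a prime $p_0\in(y,2y]$, which is coprime to $SQ$ for large $k$. Let
$B=(s+2)(s+1)^b$, with $b\geq1$ least such that $B\geq Q^2$, and put $H=BSQp_0$.
The numbers $Q$, $M$, $B$ and $H$ are all $k^{o(1)}$, and
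\begin{equation}\label{eq:mertens}
 \frac{\varphi(Q)}Q=\frac{e^{-\gamma}+o(1)}L.
\end{equation}

The \emph{slopes} of $f\in\Z_{p_0}^s$ are the residues
$(f_j-f_i)/(\sigma_j-\sigma_i)$ for $i<j$.

\begin{lemma}\label{lem:slopes}
There is a set $\mathcal F\subset\Z_{p_0}^s$ with
$|\mathcal F|\leq(1+o(1))p_0/\binom s2$ such that every residue modulo $p_0$ is a
slope of some member of $\mathcal F$.
\end{lemma}

\begin{proof}
We use Kahn's form~\cite{K} of the Frankl--R\"odl--Pippenger theorem. For every
$r$ and $\varepsilon>0$ there is $\eta>0$ with the following property. If an
$r$-uniform hypergraph has a fractional matching of total weight $w$ in which
the edges through any two vertices have total weight at most $\eta$, then it
has a matching of size at least $(1-\varepsilon)w$.

For uniformly random $f$, the slopes are uniform and pairwise independent. For
each $f$ whose slopes are distinct, add weight $p_0^{1-s}/\binom s2$ to its set
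of slopes. Each residue receives weight at most $1$, each pair of residues
receives weight $O(1/p_0)$, and the total weight is $(1-o(1))p_0/\binom s2$. The
theorem gives a matching that covers all but $o(p_0)$ residues. Cover each
remaining residue $a$ by the vector $(a\sigma_j)_j$.
\end{proof}

Let $m\geq k$ be an integer. A \emph{line of difference $d$} is a residue class
modulo $d$. A partial coloring \emph{blocks} a line if two points of the line
have the same color. A \emph{tile} is a partially colored interval of length
$\ell\geq m$ such that
\begin{enumerate}
\item[(T1)] at most $\ell/m$ colors are used, each at most $m$ times;
\item[(T2)] the interval can be cut into subintervals, called \emph{pieces}, so
that every interval of length $m$ meets $O(1)$ pieces, and two points of one
piece that are congruent modulo $H$ have the same color or are both uncolored.
\end{enumerate}
We begin with a wasteful tile for small differences.

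\begin{lemma}\label{lem:small-tile}
For every $X\geq m$, there is a tile of length $O(X^4/m^3)$ that blocks every line
of difference at most $X$.
\end{lemma}

\begin{proof}
A monochromatic interval of $m$ points handles $d\leq m/2$. Cover $[m/2,X]$ by
$O(X^2/m^2)$ ranges $[d_0,d_0+\eta)$, where $m/2\leq d_0\leq X$ and
$\eta=m^2/(400X)$. For each range, take a new interval of length
$\lceil50X^2/m\rceil$, with coordinates starting at $0$. Put $a=m/10$ and
\[
 I_u=[ua+3ud_0,\ ua+3ud_0+2a)\qquad(0\leq u\leq X/a).
\]
The intervals $I_u$ and $I_u+d_0$ are pairwise disjoint. Give each set
$I_u\cup(I_u+d_0)$ its own color. A line of difference $d\leq X$ in the range has
a point $x\in[0,X)$. With $u=\lfloor x/a\rfloor$ we have $(3u+1)\eta<a$, so
$x+3ud\in I_u$ and $x+(3u+1)d\in I_u+d_0$. Concatenating the intervals gives the
tile.
\end{proof}

The next tile is asymptotically efficient.

\begin{lemma}\label{lem:main-tile}
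Let $\mathcal U$ be $\Z_Q$ or $\Z_Q^*$, and put $\theta=|\mathcal U|/Q$. For every
integer $d_0\geq k^{0.15}m$, there is a tile of length at least $d_0$ and at most
\[
                         (2+O(1/s))\,\theta B^2d_0
\]
that blocks every line whose difference $d$ satisfies $d_0\leq d<d_0+B^2m$ and
$d\bmod Q\in\mathcal U$. Every subinterval of the tile of length $3k^{0.1}m$
contains an uncolored interval of length $k^{0.09}m$.
\end{lemma}

\begin{proof}
We first choose the sets that will be colored. Put
\[
 w=\frac{d_0}{\lceil d_0/(k^{0.1}m)\rceil+1/(s+1)}=(1+o(1))k^{0.1}m.
\]
Then $d_0\equiv w/(s+1)\pmod w$, and $Bd_0$ is a multiple of $w$. For
$0\leq u<s$, let \emph{lane $u$} be the set of real $x$ whose fractional part
$\{x/w\}$ lies in $[u/s,(u+1)/s)$. Lane $s-1$ will remain uncolored, which proves
the last assertion. For $a\geq0$, let \emph{slot $a$} be the interval
$[a(s+2)d_0,(a+1)(s+2)d_0)$.

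For an integer $g\geq0$, write $g=(s-1)a+u$ with $0\leq u<s-1$. Let $V_g$ be the
intersection of slot $sa$ with lane $u$, and put
\[
 V_{g,j}=V_g+B\sigma_jd_0\qquad(1\leq j\leq s).
\]
This is the intersection of lane $u$ with the slot numbered
$sa+(s+1)^b\sigma_j\equiv j\pmod s$. Hence the sets $V_{g,j}$ are pairwise
disjoint.

For each $g$, every line of difference $d\in[d_0,d_0+B^2m)$ has a point $x_g$
with
\begin{equation}\label{eq:hit}
 x_g\in V_g,\qquad x_g+B\sigma_jd\in V_{g,j}\quad(1\leq j\leq s).
\end{equation}
Indeed, slot $sa$ contains $s+1$ consecutive points of the line at distance at
least $d_0/3$ from its ends. Modulo $w$, these points are equally spaced up to
an error $o(w)$. One of them therefore lies in lane $u$, at distance at least
$w/(3s(s+1))$ from the boundary of that lane. Since $B\sigma_j(d-d_0)=o(w)$,
this point satisfies \eqref{eq:hit}.

We now define the coloring. Put
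\[
 \Lambda_0=H(m/s-1),\qquad \lambda=(1-2/s)\frac{\Lambda_0}{BSQ}
 =(1-2/s)p_0(m/s-1).
\]
Cover $[d_0,d_0+B^2m)$ by consecutive \emph{batches} $[d^*,d^*+sSQ\lambda)$. For
each batch, put
\[
 \Lambda=\frac{d^*}{\lceil d^*/\Lambda_0\rceil}=(1-o(1))\Lambda_0,\qquad
 d^{(n)}=d^*+n\lambda.
\]
A \emph{gadget} of the batch is a pair $(n,f)$ with
\[
 n\in\Z,\qquad -SQ\leq n<(s+1)SQ,\qquad n\bmod Q\in\mathcal U,\qquad
 f\in\mathcal F.
\]
Number all gadgets $0,\ldots,G-1$, with those of each batch numbered
consecutively. For gadget $g=(n,f)$, choose integers $c_1,\ldots,c_s$ with
\[
 c_j\equiv\sigma_jn\pmod{SQ},\qquad c_j\equiv f_j\pmod{p_0},
\]
and give each integer $x\in V_{g,j}$ the color
\[
 \left(g,\ \left\lfloor\frac{x-B\sigma_jd^{(n)}}\Lambda\right\rfloor,\
 (x-Bc_j)\bmod H\right).
\]
Each color is used at most $s(\Lambda/H+1)\leq m$ times. Cutting at the ends of
slots and lanes, and at the jumps of the floor function, gives (T2).

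Each batch has $(s+2)SQ\theta|\mathcal F|$ gadgets. Lemma~\ref{lem:slopes} gives
\[
 G\leq(1+O(1/s))\frac{\theta B^2m|\mathcal F|}\lambda
 \leq(2+O(1/s))\frac{\theta B^2}s.
\]
All colored points lie in the first $sG/(s-1)+O(B)$ slots. Since $\theta B\to\infty$,
these have total length at most $(2+O(1/s))\theta B^2d_0$. For one gadget, the
numbers $x-B\sigma_jd^{(n)}$ lie within $o(w)$ of $V_g$, and $\Lambda=o(w)$. The
gadget thus uses at most
\[
 (1+o(1))\frac{(s+2)d_0}{s\Lambda}\,H=(1+O(1/s))\frac{sd_0}m
\]
colors. The total number of colors is at most $(2+O(1/s))\theta B^2d_0/m$. After
adding uncolored points if necessary, (T1) holds as well.

It remains to block a given line, of difference $d$ as in the statement. Work
in the batch containing $d$. Choose $f\in\mathcal F$ and $i<j$ with
$f_j-f_i\equiv\sigma d\pmod{p_0}$, where $\sigma=\sigma_j-\sigma_i$. Choose
consecutive integers $n$ and $n'=n+SQ/\sigma$ in the class of $d$ modulo
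$SQ/\sigma$ such that $d^{(n)}\leq d<d^{(n')}$. Both are congruent to $d$ modulo
$Q$, so $g=(n,f)$ and $g'=(n',f)$ are gadgets of the batch. For each of them,
\[
 c_j-c_i\equiv\sigma d\pmod{SQp_0}.
\]
Hence the colors of $x_g+B\sigma_id$ and $x_g+B\sigma_jd$ agree in their first
and third coordinates. The same holds for $g'$.

The second coordinates for $g$ are $\lfloor\alpha+\sigma_iv\rfloor$ and
$\lfloor\alpha+\sigma_jv\rfloor$, where $\alpha=x_g/\Lambda$ and
$v=B(d-d^{(n)})/\Lambda$. Define $\alpha'$ and $v'$ in the same way for $g'$. Then
\[
 v\geq0>v',\qquad v-v'=\frac{1-2/s+o(1)}\sigma.
\]
A batch has $O(Qp_0)$ gadgets, so $x_{g'}-x_g=\iota d$ for an integer
$\iota=O(Qp_0)$. Since $d^*/\Lambda$ is an integer and
\[
 \frac{\iota(d-d^*)}\Lambda=O\Bigl(\frac{Qp_0}B\Bigr)=o(1),
\]
we may change $\alpha'$ by an integer so that $\alpha'=\alpha+o(1)$. Now
\[
 \alpha'+\sigma_jv'<\alpha'+\sigma_iv'<\alpha+\sigma_iv\leq\alpha+\sigma_jv.
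\]
The last number exceeds the first by
\[
 \sigma_j(v-v')+o(1)\leq\frac{1-2/s}{1-1/s}+o(1)<1.
\]
Thus either the first two numbers or the last two have the same integer part.
One of the two gadgets therefore blocks the line.
\end{proof}

\section{Proof of the lower bound}

\begin{theorem}\label{thm:lower}
Fix $0<\varepsilon<1/10$. If $k$ is sufficiently large, $n\geq k^3$ and
$1\leq t\leq(1-5\varepsilon)\kappa k^2L$, then some equinumerous $t$-coloring of
$[tn]$ has no rainbow $k$-progression.
\end{theorem}

\begin{proof}
We may assume that $t\geq k$. Put $N=tn$ and
\[
 m=\begin{cases}\lfloor(1-\varepsilon)n\rfloor&\text{if }t\geq k^2,\\
 \lfloor tn/(4k^2)\rfloor&\text{if }t<k^2,\end{cases}
 \qquad \beta=\frac N{\kappa mk^2L}.
\]
Then $m\geq k$, $N\geq mk^2$ and $\beta\leq1-3\varepsilon$. In the second case
$\beta=o(1)$. Use the notation of Section~\ref{sec:construction}, with $s$
sufficiently large in terms of $\varepsilon$. Put
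\[
 P=\frac N{k-1},\qquad K=\lfloor(1-1/s)k\rfloor,\qquad Z=k^{1.01}m.
\]
Partition $[N]$ into intervals, called \emph{bins}, of between $Z$ and $2Z$
points. For each $c\in\Z_M$, identify the points of $[N]$ in the class $c$ with
an interval of integers by translating and dividing by $M$. Call this interval
\emph{copy $c$}. The bins divide each copy into \emph{compartments}. We place
tiles in the copies, using disjoint sets of colors for different tiles.

For every integer $l$ such that $r_l=lB^2m$ lies in $[k^{0.15}m,P]$, let
$\mathcal T_l$ be the tile of Lemma~\ref{lem:main-tile} with $d_0=r_l$. Take
$\mathcal U=\Z_Q$ if $r_l\leq P/\sqrt y$, and $\mathcal U=\Z_Q^*$ otherwise. For
$i\geq1$ with $iKr_l\leq N$, put
\[
 X_{l,i}=\begin{cases}iKr_l&\text{if $l$ is even},\\
 N+1-iKr_l&\text{if $l$ is odd}.\end{cases}
\]
Only indices $i\leq k$ occur. Assign one translate of $\mathcal T_l$ to copy
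$i+\lfloor l/2\rfloor\bmod M$, in the compartment whose bin contains $X_{l,i}$.

We check that the tiles fit. Consider a compartment with bin
$\{X+1,\ldots,X+Z'\}$. For fixed $i$ and fixed parity of $l$, the copy determines
$l$ modulo $2M$. The number of relevant $l$ is thus at most
\begin{equation}\label{eq:count}
 \frac{Z'}{2MiKB^2m}+1.
\end{equation}
These satisfy $r_l\leq(X+Z')/(iK)$ if $l$ is even, and $r_l\leq(N-X)/(iK)$ if $l$
is odd. The terms $+1$ contribute total length
\[
 O\Bigl(\sum_{i\leq k}\frac{B^2N}{iK}\Bigr)\leq k^{1+o(1)}m=o(Z/M).
\]
By \eqref{eq:mertens}, the main term of \eqref{eq:count} contributes at most
\[
 (1+O(1/s))\frac{Z'}M\cdot\frac{\varphi(Q)}Q\cdot\frac{N+Z'}{mK^2}
 \sum_{i\geq1}\frac1{i^2}=(\beta+O(1/s))\frac{Z'}M
\]
for the tiles with $\mathcal U=\Z_Q^*$. For those with $\mathcal U=\Z_Q$, it
contributes
\[
 O\biggl(\frac{Z'}{MKm}\sum_{i\geq1}\frac1i
 \min\Bigl\{\frac P{\sqrt y},\frac N{iK}\Bigr\}\biggr)
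 =O\Bigl(\frac{Z'}M\cdot\frac{L\log y}{\sqrt y}\Bigr)=o(Z'/M).
\]
At the start of each compartment, place the tile of Lemma~\ref{lem:small-tile}
for differences up to $k^{0.2}m$. Its length is $O(k^{0.8}m)=o(Z/M)$. Place the
assigned tiles consecutively after it. Together they have length at most
$(\beta+\varepsilon/2)Z'/M$, so they fit.

Divide each copy into \emph{segments} of length between $k^{0.85}m$ and
$2k^{0.85}m$. Each segment has a subinterval of length $3k^{0.1}m$ that lies
inside a single translate of some $\mathcal T_l$ or outside all tiles. It
therefore contains an uncolored interval of length $k^{0.09}m$. In that interval,
place the tile of Lemma~\ref{lem:small-tile} for differences up to $k^{0.02}m$,
whose length is $O(k^{0.08}m)$.

By (T1), we have used at most $(\beta+\varepsilon)N/m$ colors, each at most $m$
times. If $t\geq k^2$, this is at most $t$ colors. If $t<k^2$, then at most $N/8$
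points are colored and $m\leq n/4$. In that case merge colors greedily into
classes of size at most $n/2$, all but one of which have size greater than $n/4$.
At most $t$ classes result. In both cases, each of $t$ colors needs at least
$\varepsilon n$ more points to reach size $n$. List the uncolored points of $[N]$
in increasing order, split the list into $t$ \emph{runs} of the required sizes,
and give each run its color. The coloring is now equinumerous.

Consider a $k$-progression in $[N]$ with first term $x$ and difference $d$. Suppose
first that $d>k^{0.2}m$. Put $a=\gcd(d,M)$ and $r=d/a$. Since $M=k^{o(1)}$, we
have $r_l\leq r<r_l+B^2m$ for one of our indices $l$. If $r$ has a prime factor
$p\leq y$, then $a$ contains the full power of $p$ in $M$. That power is at least
$\sqrt y$, so $r_l\leq P/\sqrt y$. Whether or not this happens, $\mathcal T_l$
blocks every line of difference $r$.

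The span of the progression has length $(k-1)ar\geq aKr_l+4Z$. Hence it contains
the bins of $X_{l,i}$ for $a$ consecutive values of $i$. For one of them, the
tile lies in a copy $c$ with $c\equiv x\pmod a$. The line $x+d\Z$ meets the class
$c$ modulo $M$ in a class modulo $\operatorname{lcm}(d,M)=Mr$, which corresponds
to a line of difference $r$ in copy $c$. The tile gives two points of this line
the same color. They lie in the span, so they are terms of the progression.

Suppose next that $k^{-0.1}m\leq d\leq k^{0.2}m$. The terms whose indices are
multiples of $M$ form a progression of difference $d$ with $k^{1-o(1)}$ terms in
one copy. If $d\geq k^{0.02}m$, its span contains a whole compartment. Otherwise
its span contains a whole segment. In either case, a tile from
Lemma~\ref{lem:small-tile} gives two of its terms the same color.

Finally, suppose that $d<k^{-0.1}m$. The terms $x+jMHd$ with
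$0\leq j\leq k^{0.05}$ lie in an interval of length $m$. They belong to one copy
and are congruent modulo $H$ there. By (T2), they are separated by only $O(1)$
endpoints of pieces and runs. Two consecutive ones are therefore not separated,
and these have the same color.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An equinumerous $t$-coloring of $[tm]$ uses each color $m$ times, so
$T_k(m)\leq\lceil\sr(m,k)/m\rceil$. Theorem~\ref{thm:upper} bounds the right side
above by $(\kappa+o(1))k^2L$, and Theorem~\ref{thm:lower} bounds the left side
below by $(\kappa-o(1))k^2L$.
\end{proof}

\section{The proportion of rainbow progressions}

Let $t$ and $n$ be as in Theorem~\ref{thm:gauss}. Put $N=tn$ and
$P=(N-1)/(k-1)$, so that $P\geq kn$. Let $\mathcal P$ be the set of primes in the
intervals $[y,2y)$ with $y=2^j\log^2k\leq k^{1/L^2}$ and $j\geq0$. Writing $v_p(d)$
for the exponent of $p$ in $d$, define
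\[
 w(p)=\log\frac{\log k}{\log p},\qquad
 \Xi(d)=\sum_{p<k}v_p(d)w(p),\qquad
 \Xi_0(d)=\sum_{p\in\mathcal P,\ p\mid d}w(p).
\]
Call $d$ \emph{regular} if $\sum_{p<k}v_p(d)\leq2L$. The following is a standard
consequence of the Erd\H{o}s--Kac method.

\begin{lemma}\label{lem:clt}
Let $d$ be the difference of a uniformly random $k$-progression in $[N]$. Then $d$
is regular with probability $1-o(1)$. After subtracting $L^2/2$ and dividing by
$L^{3/2}/\sqrt3$, each of $\Xi(d)$ and $\Xi_0(d)$ converges in distribution to a
standard normal variable.
\end{lemma}

\begin{proof}
There are $N-(k-1)d$ progressions of difference $d$. The distribution of $d$ is
thus a mixture of uniform distributions on intervals $[P']$, in which the values
$P'<P/L$ have total weight $o(1)$. We may assume that $d$ is uniform on $[P']$
with $P'\geq\sqrt k$.

We have $0\leq w(p)\leq L+1$, and the primes below $k$ outside $\mathcal P$ have
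reciprocal sum $O(\log L)$. Mertens' theorem and partial summation give
\[
 \sum_{p\in\mathcal P}\frac{w(p)^j}p=\frac{L^{j+1}}{j+1}+O(L^j\log L)
 \qquad(j=0,1,2).
\]
If the events $p\mid d$ were independent with probabilities $1/p$, the normalized
$\Xi_0$ would converge to a standard normal variable, together with all its
moments. Since $|\mathcal P|=k^{o(1)}$, every fixed moment differs by $o(1)$ from
its value in that model. This proves the claim for $\Xi_0$. The claim for $\Xi$
follows because $\Xi-\Xi_0$ is nonnegative and has mean $O(L\log L)$. Similarly,
the number of primes in $\mathcal P$ dividing $d$ has mean and variance
$(1+o(1))L$, and the rest of $\sum_{p<k}v_p(d)$ has mean $O(\log L)$. The
inequalities of Chebyshev and Markov give regularity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
We first bound $\rho_k(t,n)$ from below. Put $X=\log(t/k^2)-3L$. Fix a positive
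integer $D$, and consider its regular divisors $d$ with $D/d<k$ and
$\Xi(d)\leq X$. Let $D_0$ be the largest divisor of $D$ composed of primes below
$k$. If any such $d$ exists, then $D_0\leq k^{2L+1}$. Each such $d$ has the form
$aD/D_0$ with $a\mid D_0$, and
\[
 \sum_{a\mid D_0}e^{-\Xi(a)}
 \leq\prod_p\Bigl(1+\frac{\log p}{\log k}\Bigr)^{v_p(D_0)}
 \leq\exp\Bigl(\frac{\log D_0}{\log k}\Bigr)\leq e^{2L+1}.
\]
Hence there are at most $e^{X+2L+1}$ such divisors. An equinumerous coloring has
at most $Nn$ monochromatic pairs. The number of non-rainbow progressions with
regular difference and $\Xi(d)\leq X$ is therefore at most
\[
 Nnke^{X+2L+1}=O(e^{-L}N^2/k).
\]
There are at least $N^2/(3k)$ progressions in all, so Lemma~\ref{lem:clt} gives
$\rho_k(t,n)\geq\Phi(\xi)-o(1)$.

For the reverse inequality, put $X=\log(t/k^2)+L^{4/3}$. Divide the primes in each
interval $[y,2y)$ defining $\mathcal P$ into \emph{groups} of size between $b_y$
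and $2b_y$, where
\[
 b_y=\Bigl\lfloor\frac{\log k}{20L\log y}\Bigr\rfloor\geq2.
\]
This is possible because $y\geq\log^2k$, so that the interval contains at least
$\log k$ primes. Write $y_\Gamma=y$ for such a group $\Gamma$. Its primes have
product at most $k^{1/(5L)}$, and $|\Gamma|\geq e^{w(p)}/(40L)$ for each
$p\in\Gamma$.

Call $d\leq P$ \emph{good} if it is regular, $d\geq P/L$, $\Xi_0(d)\geq X$, and no
group contains two prime factors of $d$. The last condition fails with
probability $O(\sum_\Gamma(\sum_{p\in\Gamma}1/p)^2)=O(L/\log k)$. By
Lemma~\ref{lem:clt}, a proportion $1-\Phi(\xi)-o(1)$ of the progressions have good
difference.

The \emph{type} of a good $d$ is the set $\mathcal G$ of groups containing its prime
factors. Let $\Pi$ be the product of all primes in these groups, and let $a$ be the
product of the primes in $\mathcal P$ dividing $d$. With $h=\Pi/a$ and $r=d/a$,
\[
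 hd=\Pi r,\qquad \log^2k\leq h\leq\Pi\leq k^{2/5},\qquad
 r\leq R_{\mathcal G}=P\prod_{\Gamma\in\mathcal G}y_\Gamma^{-1}.
\]
Every type satisfies $R_{\mathcal G}\geq n$ and
$\prod_{\Gamma\in\mathcal G}|\Gamma|\geq e^X(40L)^{-2L}$. Since
$y_\Gamma^{-1}\leq2|\Gamma|^{-1}\sum_{p\in\Gamma}1/p$, summing over types gives
\[
 \sum_{\mathcal G}R_{\mathcal G}
 \leq Pe^{-X}(80L)^{2L}\exp\Bigl(\sum_{p\in\mathcal P}\frac1p\Bigr)
 =Pe^{-X+O(L\log L)}.
\]
Put $\ell=\lfloor n/2\rfloor$, and divide the positive integers into intervals of
$\lceil\ell/2\rceil$ points. The \emph{task} of $d$ is the pair $(\mathcal G,r_0)$,
where $r_0$ is the first point of the interval containing $r$. The number of tasks
is
\[
 O\Bigl(\sum_{\mathcal G}R_{\mathcal G}/n\Bigr)
 \leq k\exp\bigl(-L^{4/3}+O(L\log L)\bigr)\leq ke^{-L}.
\]
Each task satisfies $\Pi\ell\leq P$ and $3P\leq\Pi r_0\leq k^{2/5}P$.

Divide $[N]$ into $\lceil L^2\rceil$ nearly equal intervals, called \emph{zones}.
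For each task and each zone, choose an interval $I$ of $2\lceil P\rceil$ integers
such that $I$ and $I+\Pi r_0$ lie in the zone. All these intervals can be made
disjoint by choosing them greedily: earlier choices exclude $O(Pke^{-L})$
positions, while a zone has length at least $kP/(2L^2)$. Independently for each
task and zone, choose $\tau$ uniformly from $[\Pi\ell]$. Give $x\in I$ and
$x+\Pi r_0$ the color
\[
 \left(\text{task},\ \text{zone},\ x\bmod\Pi,\
 \Bigl\lfloor\frac{x+\tau}{\Pi\ell}\Bigr\rfloor\right).
\]
Each color is used at most $2\ell\leq n$ times. The number of colors is
$O(L^2ke^{-L}P/n)=o(t)$, so the partial coloring extends to an equinumerous
$t$-coloring.

The span of a progression with good difference $d$ contains at least $L/2$ zones.
In each of them, the progression has a term $x$ in the first half of the interval
$I$ belonging to the task of $d$. Then
\[
 x+hd=\bigl(x+\Pi(r-r_0)\bigr)+\Pi r_0
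\]
is another term, and $x+\Pi(r-r_0)\in I$. These two terms have the same color with
probability $1-(r-r_0)/\ell\geq1/2$. The progression is thus rainbow with
probability at most $2^{-L/2}$. For some choice of the shifts $\tau$, the proportion
of rainbow progressions is at most $\Phi(\xi)+o(1)$.
\end{proof}

\end{document}
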